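\documentclass{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}
\newcommand{\re}{\mathrm{e}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\rd}{\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Partition Functions of Arbitrary Polynomial Oscillators\\ from a Single TBA System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an integrable-model representation of the partition function and the spectral zeta function for every polynomial potential of degree $N\ge3$, with Hermitian, PT-symmetric or any other decaying boundary conditions. The couplings may be complex and of any size. For each degree, one system of thermodynamic Bethe ansatz equations suffices, and no wall-crossing occurs. We prove that this system gives the spectral determinant outside an explicit disc in the energy plane. Its physical solution is the unique continuation of the homogeneous one and is the sum of a geometrically convergent series. Its integrals of motion give the high-temperature expansion to all orders.
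\end{abstract}

\section{Introduction}

The partition function $Z(\beta)$ of a one-dimensional oscillator is a contour integral of the logarithm of its spectral determinant $D(E)$. This formula connects the path integral with exact WKB analysis \cite{SKMU}. To use it, one needs a way of computing $D(E)$ that does not start from the eigenvalues.

For homogeneous potentials the ODE/IM correspondence provides one. The determinant is then governed by a Destri--de Vega (DdV) equation or by thermodynamic Bethe ansatz (TBA) equations \cite{DT,BLZ,Suzuki}. Shu and Yang \cite{SY} recently used the DdV equation to represent the partition function and the zeta function of $x^{2M}$ and $-(\ri x)^{2M}$. For integer $M$ they also related the high-temperature coefficients to integrals of motion. They left arbitrary polynomial potentials open and pointed to the TBA as a possible route.

Much is known about the equations for general polynomials. Voros \cite{Voros} derived exact quantization conditions and studied their iteration numerically. Masoero \cite{Masoero} proved a TBA system for the cubic potential with a sufficiently small linear term. Building on \cite{GMN,Gaiotto}, Ito, Mari\~no and Shu \cite{IMS} obtained TBA equations for WKB periods in any degree, and Emery \cite{Emery} combined them with quantization conditions. Functional relations for general coefficients are developed in \cite{FR}. Three difficulties arise when one tries to insert such equations into the integral for $Z(\beta)$. The equations change by wall-crossing as the energy and the couplings vary. Their derivation requires certain Wronskians to have no zeros in certain strips. Finally, their driving terms are complex, so the uniqueness theorem for real TBA systems \cite{HR} does not identify the physical solution.

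In this paper we resolve these three difficulties. The contour for $Z(\beta)$ can be kept in the region where $|E|$ is large. There $V-E$ is close to $z^N+1$ after rescaling, whatever the couplings are. Hence only one system is needed, the one with an unknown for each pair of turning points (the maximal chamber in the terminology of \cite{IMS}). Systems of this form are known from the works above. What we add is the following.
\begin{itemize}
\item A proof that the system holds on an explicit ball of polynomials (Theorem \ref{th:tba}).
\item Uniqueness of its physical branch, and a construction of that branch which converges on the whole ball (Theorem \ref{th:unique}).
\item Exact formulas for $D$, $Z$ and the zeta function of every polynomial oscillator (Theorem \ref{th:main}), together with all high-temperature coefficients (Theorem \ref{th:high}).
\end{itemize}
The oscillators of \cite{SY} correspond to the centre of the ball, with two particular boundary conditions.

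Section \ref{sec:tba} introduces the spectral functions and derives the TBA equations. Section \ref{sec:sol} characterizes their solution. Section \ref{sec:osc} contains the formulas for the spectral functions, followed by the quartic and cubic examples. We close with some open questions.

\section{Spectral functions and TBA equations}\label{sec:tba}

Fix $N\ge3$ and put
\[
\mu=\frac{N+2}{2N},\qquad \delta=\frac{\pi}{N+2},\qquad \kappa=\sin\delta,\qquad \omega=\re^{2\ri\delta},\qquad \rho=\re^{2\pi\ri/N}.
\]
For $1\le a\le N-1$ and $g_j\in\mathbb C$, consider
\begin{equation}\label{eq:H}
H_a=-\frac{\rd^2}{\rd q^2}+(-1)^aU(\ri q),\qquad U(x)=x^N+\sum_{j=2}^{N-1}g_jx^{N-j},
\end{equation}
with wavefunctions decaying along $\arg q=-\pi/2\pm(a+1)\delta$. Affine changes of $q$ and $E$ bring any polynomial potential of degree $N$, with any two non-adjacent Stokes sectors, to this form. The choice $a=N/2$ is the problem on the real line, which is Hermitian when the potential is real. For real $g_j$ every $H_a$ is PT-symmetric, and $a=1$ is the Bender--Boettcher boundary condition \cite{BB}.

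The eigenvalues $E_n$, counted with algebraic multiplicity, are the zeros of an entire function $D_a(E)$ of order $\mu<1$. They satisfy
\begin{equation}\label{eq:Shin}
E_n=Cn^{1/\mu}(1+o(1))\quad\text{with } C>0,
\end{equation}
so $\arg E_n\to0$; see \cite{Sibuya} and \cite[Sections 1 and 2]{Shin}. The spectral functions are
\[
Z(\beta)=\sum_n\re^{-\beta E_n}\quad(\beta>0),\qquad
\zeta(s,\Delta)=\sum_n(E_n+\Delta)^{-s}\quad(\Re s>\mu).
\]
The shift $\Delta$ is needed because a general potential can have zero or negative eigenvalues. Whenever all $\Re(E_n+\Delta)>0$,
\begin{equation}\label{eq:Mellin}
\Gamma(s)\zeta(s,\Delta)=\int_0^\infty\beta^{s-1}\re^{-\beta\Delta}Z(\beta)\,\rd\beta .
\end{equation}

\subsection{T-functions}

For $c=(c_2,\dots,c_N)$ let $P(x;c)=x^N+\sum_jc_jx^{N-j}$, and expand $\sqrt P=\sum_{n\ge0}b_nx^{N/2-n}$ at infinity. Put $\nu(c)=b_{N/2+1}$ for even $N$ and $\nu=0$ for odd $N$, and define
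\[
S(x;c)=\sum_{n<N/2+1}\frac{b_n\,x^{N/2+1-n}}{N/2+1-n}+\nu\ln x .
\]
By Sibuya's theorem \cite{Sibuya}, the equation $y''=Py$ has a solution $y(x;c)$, entire in $(x,c)$, with
\begin{equation}\label{eq:Sibuya}
y=x^{-N/4}\re^{-S}(1+o(1)),\qquad y'=-x^{N/4}\re^{-S}(1+o(1)).
\end{equation}
This holds as $x\to\infty$ in closed subsectors of $|\arg x|<3\delta$, locally uniformly in $c$.

Let $(Gc)_j=\omega^{-j}c_j$. The function $y_k=(2\ri)^{-1/2}\omega^{k/2}y(\omega^{-k}x;G^kc)$ solves the same equation and decays along $\arg x=2k\delta$. With $W_{jk}=y_jy_k'-y_j'y_k$, one has
\begin{equation}\label{eq:W}
y_{k+N+2}=-y_k,\qquad W_{j+1,k+1}(c)=W_{jk}(Gc),\qquad W_{01}=\omega^{-\nu}.
\end{equation}

We separate the scale of $P$ from its shape by writing
\[
c_j(\theta,u)=\re^{2j\theta/(N+2)}u_j,\qquad u_N=1.
\]
The shape $u=(u_2,\dots,u_{N-1})$ ranges over the ball
\begin{equation}
\mathcal B=\Big\{u:\ |u|:=\sum_{j=2}^{N-1}|u_j|<\kappa\Big\}.
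\end{equation}
With $u^{(k)}_j=\rho^{-jk}u_j$ we have $Gc(\theta,u)=c(\theta-\ri\pi,u)=c(\theta+2\pi\ri/N,u^{(1)})$. For integers with $0\le l-k\le N$, define
\[
T_{kl}(\theta;u)=W_{k,l+1}\big(c(\theta+\ri\pi/2,u)\big).
\]
Then \eqref{eq:W} gives
\begin{equation}\label{eq:sym}
T_{l,k+N}(\theta-\ri\pi)=T_{kl}(\theta),\qquad T_{k+1,l+1}(\theta;u)=T_{kl}(\theta+2\pi\ri/N;u^{(1)}).
\end{equation}
The Pl\"ucker identity gives the T-system
\begin{equation}\label{eq:Tsys}
T_{v-1,w-1}T_{vw}=T_{v-1,w}T_{v,w-1}+T_{v-1,v-1}T_{ww},\qquad 1\le w-v\le N-1 .
\end{equation}

\subsection{Absence of zeros}\label{sec:zeros}

We show that $T_{kl}$ has no zeros in the closed strip
\[
\Sigma_{kl}=\{\theta:\ |\Im\theta+\pi(k+l)/N|\le\pi/N\}.
\]
The tool is the classical Green transform \cite{Hille}. For $c=c(\theta,u)$ put
\[
Q(\theta,u)=\re^{\theta/(4\mu)}y(0;c),\qquad \Lambda(\theta,u)=-\re^{-\theta/(2\mu)}\,\frac{y'(0;c)}{y(0;c)} .
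\]
Let $u\in\mathcal B$ and $|\Im\theta|\le\pi/2$. Then $c_N=\re^{\theta/\mu}$ has argument $2\chi$, where $\chi=\Im\theta/(2\mu)$ satisfies $|\chi|\le\pi/2-\delta$. For $x\ge0$ we have $|c_j|x^{N-j}\le|u_j|(x^N+|c_N|)$, and hence
\begin{equation}\label{eq:pos}
\Re\big(\re^{-\ri\chi}P(x;c)\big)\ge(\cos\chi-|u|)(x^N+|c_N|)>0 .
\end{equation}
Multiply the identity $-y'(0)\overline{y(0)}=\int_0^\infty(|y'|^2+P|y|^2)\rd x$ by $\re^{-\ri\chi}$ and take real parts. This gives
\begin{equation}\label{eq:QL}
Q\ne0,\qquad \Re\Lambda>0 .
\end{equation}

The same inequality controls the limit $\Re\theta\to+\infty$. By \eqref{eq:pos}, $P$ avoids $(-\infty,0]$, so $\Re\sqrt P>0$ on the positive axis. Also by \eqref{eq:pos}, rescaling $x$ by $|c_N|^{1/N}$ gives
\[
\mathcal V(x):=\int_x^\infty|P^{-1/4}(P^{-1/4})''|\,\rd x'=O(\re^{-\Re\theta}).
\]
The Liouville--Green theorem \cite[Ch.~6, Theorem 11.1]{Olver} provides a solution $P^{-1/4}\exp(-\int_0^x\sqrt P)(1+e)$ with $|e|,|P^{-1/2}e'|\le\re^{\mathcal V(x)}-1$. Comparison with \eqref{eq:Sibuya} yields
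\begin{equation}\label{eq:WKB}
Q=\re^{\mathcal A}\big(1+O(\re^{-\Re\theta})\big),\qquad \Lambda=1+O(\re^{-\Re\theta}),
\end{equation}
where
\[
\mathcal A(\theta,u)=\lim_{X\to\infty}\Big(\int_0^X\sqrt P\,\rd x-S(X;c)\Big)=\re^\theta\Big(\sigma(u)-\frac{2\theta\,\nu(u)}{N+2}\Big).
\]
Here $\sigma(u)=\mathcal A(0,u)$ and $\nu(u)=\nu(c(0,u))$. The last equality follows by scaling for real $\theta$ and by analyticity otherwise. For $u$ in a compact subset of $\mathcal B$, the statements \eqref{eq:pos}--\eqref{eq:WKB} hold uniformly in a slightly wider strip.

Now let $b=l-k$. Attach the label $+$ to the arguments $(\theta+2\pi\ri k/N+\ri\pi/2,\,u^{(k)})$ and the label $-$ to $(\theta+2\pi\ri l/N-\ri\pi/2,\,u^{(l)})$. Evaluating the Wronskian at $x=0$, with $\gamma=\pi/2-(b+1)\delta$, we find
\begin{equation}\label{eq:TQQ}
T_{kl}=-\tfrac12\big(\re^{\ri\gamma}y_+y_-'+\re^{-\ri\gamma}y_+'y_-\big)\big|_{x=0}=\tfrac12\,Q_+Q_-(\Lambda_++\Lambda_-).
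\end{equation}
For $1\le b\le N-1$ and $\theta\in\Sigma_{kl}$, both rapidities have imaginary part at most $\pi/N+|\pi/2-\pi b/N|\le\pi/2$ in modulus. Therefore $T_{kl}\ne0$ there, by \eqref{eq:QL}.

Put $\sigma_k=\rho^k\sigma(u^{(k)})$. Since $\rho^k\nu(u^{(k)})=(-1)^k\nu(u)$, the exponent $\mathcal A_++\mathcal A_-$ equals
\begin{equation}\label{eq:A}
A_{kl}=B_k^++B_l^-,\qquad
B_k^\pm=\pm\ri\re^\theta\Big[\sigma_k-\frac{2(-1)^k\nu(u)}{N+2}\Big(\theta+\frac{2\pi\ri k}{N}\pm\frac{\ri\pi}2\Big)\Big].
\end{equation}
We may thus write
\begin{equation}\label{eq:tau}
T_{kl}=\exp(A_{kl}+\tau_{kl})\quad\text{on }\Sigma_{kl},
\end{equation}
with $\tau_{kl}$ holomorphic in $(\theta,u)$ and $\tau_{kl}\to0$ as $\Re\theta\to+\infty$.

As $\Re\theta\to-\infty$ we have $c\to0$ and $A_{kl}\to0$. The first equality in \eqref{eq:TQQ}, together with $W_{01}(0)=1$, gives $T_{kl}\to\sin((b+1)\delta)/\sin\delta\neq0$. Hence $\tau_{kl}$ is bounded, locally uniformly in $u$. Cauchy's estimates in the wider strips show that its first derivatives in $\theta$ and $u$ are bounded too.

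Finally, $A_{kl}$, and hence $\tau_{kl}$, obey the symmetries \eqref{eq:sym}. From \eqref{eq:W} we get $T_{kk}=\exp(2\delta(-1)^k\nu(u)\re^\theta)=\re^{A_{kk}}$. So $\tau_{kk}=\tau_{k,k+N}=0$ for all $\theta$.

\subsection{Classical periods}

Let $p(z)=z^N+\sum_{j=2}^{N-1}u_jz^{N-j}+1$. For $u\in\mathcal B$ it has positive real part on the rays $\arg z=2\pi k/N$. By continuity from $u=0$, it has exactly one zero $z_v$, which is simple, in each sector $2\pi(v-1)/N<\arg z<2\pi v/N$. Define
\begin{equation}\label{eq:mass}
\Pi_v=\int_0^{z_v}\sqrt p\,\rd z,\qquad \phi_{vw}=\frac{\pi(v+w-1)}N,\qquad m_{vw}=2\ri\,\re^{-\ri\phi_{vw}}(\Pi_v-\Pi_w),
\end{equation}
where the path is straight and $\sqrt{p(0)}=1$.

Cut the $v$-th sector radially from $z_v$ to infinity, and integrate $\sqrt p$ along its two sides up to radius $X$. Deform both paths onto the segment $[0,z_v]$, the cut and the circle $|z|=X$. In the sum of the two integrals the lips of the cut cancel. The terms independent of $X$ give $\sigma_v+\sigma_{v-1}=2\Pi_v+2\pi\ri(-1)^v\nu/N$, where the last term comes from the arc. Thus $B_v^+-B_{v-1}^-=2\ri\re^\theta\Pi_v$, and
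\begin{equation}\label{eq:Y}
Y_{vw}:=\frac{T_{v-1,w}T_{v,w-1}}{T_{v-1,v-1}T_{ww}}=\exp\big(2\ri\re^\theta(\Pi_v-\Pi_w)+\tau_{v-1,w}+\tau_{v,w-1}\big).
\end{equation}

We next show that
\begin{equation}\label{eq:Rem}
\Re m_{vw}>0\qquad(u\in\mathcal B,\ 1\le w-v\le N-1).
\end{equation}
In the variable $\hat z=\re^{-\ri\pi(2v-1)/N}z$ we have $p=1-\hat z^N+\sum_j\hat u_j\hat z^{N-j}$ with $|\hat u_j|=|u_j|$. Let $\hat z_0$ be the zero corresponding to $z_v$. If $|\hat z_0|\le1$ then $|\hat z_0^N-1|<\kappa$, and otherwise $|\hat z_0^{-N}-1|<\kappa$. In both cases $|\arg\hat z_0|<\delta/N$. At $\hat z=x\hat z_0$ with $0\le x<1$,
\[
\frac{p}{1-x^N}=1+\sum_j\hat u_j\hat z_0^{N-j}\frac{x^{N-j}-x^N}{1-x^N}
=\hat z_0^N\Big(1-\sum_j\hat u_j\hat z_0^{-j}\frac{1-x^{N-j}}{1-x^N}\Big).
\]
The fractions inside the sums lie in $[0,1]$. Using the first form if $|\hat z_0|\le1$ and the second otherwise, we get $|\arg p|<2\delta$. Hence $\hat\Pi_v=\re^{-\ri\pi(2v-1)/N}\Pi_v$ is nonzero and satisfies $|\arg\hat\Pi_v|<\delta+\delta/N<\pi/N$. With $b=w-v$,
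\[
m_{vw}=2\re^{\ri(\pi/2-\pi b/N)}\hat\Pi_v+2\re^{-\ri(\pi/2-\pi b/N)}\hat\Pi_w .
\]
Both terms have positive real part, which proves \eqref{eq:Rem}. At $u=0$ the masses reduce to
\[
m_b=4\sin(\pi b/N)\int_0^1\sqrt{1-x^N}\,\rd x .
\]

\subsection{TBA equations}\label{sec:lin}

Let $\mathcal X$ be the Banach space of families $f=(f_{kl})_{1\le l-k\le N-1}$ of bounded continuous functions on $\mathbb R$ with $f_{l,k+N}=f_{kl}$. Such a family has $N(N-1)/2$ independent components. We always set $f_{kk}=f_{k,k+N}=0$. Define
\begin{equation}\label{eq:K}
(KL)_{kl}(\theta)=\frac{\ri}{2\pi}\sum_{v=k+1}^{l}\ \sum_{w=l+1}^{k+N}\int_{\mathbb R}\frac{L_{vw}(\theta')\,\rd\theta'}{\sinh\big(\theta-\theta'+\frac{\ri\pi}N(v+w-k-l-1)\big)} .
\end{equation}
The kernels are regular for $|\Im\theta|<\pi/N$. In particular, $K$ maps bounded subsets of $\mathcal X$ to bounded, uniformly Lipschitz ones.

The operator $K$ solves the following linear problem. Given a Lipschitz $L\in\mathcal X$, find bounded continuous functions $\tau_{kl}$ on $\Sigma_{kl}$, holomorphic inside, such that $\tau_{kk}=\tau_{k,k+N}=0$, $\tau_{l,k+N}(\theta-\ri\pi)=\tau_{kl}(\theta)$ and
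\begin{equation}\label{eq:jump}
(\tau_{v-1,w-1}+\tau_{vw}-\tau_{v-1,w}-\tau_{v,w-1})(\theta-\ri\phi_{vw})=L_{vw}(\theta),\qquad\theta\in\mathbb R .
\end{equation}
We claim that the only solution is $\tau_{kl}(\theta-\ri\pi(k+l)/N)=(KL)_{kl}(\theta)$.

To see that this is a solution, put
\[
F_{vw}(\theta)=\frac\ri{2\pi}\int_{\mathbb R}\frac{L_{vw}(\theta')\,\rd\theta'}{\sinh(\theta-\theta'+\ri\phi_{vw})},\qquad h_v=\sum_{w=v+1}^{v+N-1}F_{vw}.
\]
Since $L$ is bounded and Lipschitz, these functions are bounded and have continuous boundary values on both sides of their singular lines. The identity $F_{w,v+N}=-F_{vw}$ gives $\tau_{kl}=\sum_{v=k+1}^lh_v$ and $\sum_{v=1}^Nh_v=0$. The required symmetry then follows from $h_v(\theta-\ri\pi)=-h_v(\theta)$. The left side of \eqref{eq:jump} is the jump of $h_v$ across $\Im\theta=-\phi_{vw}$. Only $F_{vw}$ jumps there, and its jump is $L_{vw}$ by the Plemelj formula.

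For uniqueness, let $L=0$ and fix $v$. For $w=v,\dots,v+N-1$, the function $\tau_{v-1,w}-\tau_{vw}$ is defined on $\Sigma_{v-1,w}\cap\Sigma_{vw}$. By \eqref{eq:jump} these $N$ functions glue to a holomorphic function on a strip of width $\pi$. By the symmetry, it takes opposite values on the two edges. It therefore extends to a bounded antiperiodic entire function, which must vanish. Induction on $l-k$ gives $\tau=0$, and the claim is proved.

Now apply this to the functions $\tau_{kl}$ of \eqref{eq:tau}, defining $L$ by \eqref{eq:jump}. By Section \ref{sec:zeros}, $L$ is bounded, Lipschitz and tends to zero at $+\infty$. The same combination of the $A$'s vanishes by \eqref{eq:A}. Hence \eqref{eq:Tsys} gives $\re^{L_{vw}(\theta)}=1+1/Y_{vw}(\theta-\ri\phi_{vw})$. Together with \eqref{eq:Y}, this proves the following.

\begin{theorem}\label{th:tba}
For every $u\in\mathcal B$, the functions $t_{kl}(\theta;u)=\tau_{kl}(\theta-\ri\pi(k+l)/N;u)$ solve
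\begin{equation}\label{eq:TBA}
t=KL,\qquad L_{vw}=\ln(1+\re^{-\epsilon_{vw}}),\qquad \epsilon_{vw}=m_{vw}(u)\,\re^\theta+t_{v-1,w}+t_{v,w-1}.
\end{equation}
On $\Sigma_{kl}$ the function $T_{kl}$ has no zeros, and
\begin{equation}\label{eq:TfromL}
T_{kl}(\theta)=\exp\big[A_{kl}(\theta)+(KL)_{kl}\big(\theta+\ri\pi(k+l)/N\big)\big].
\end{equation}
\end{theorem}

On the edges of the strip, \eqref{eq:TfromL} is understood as a boundary value. By a solution of \eqref{eq:TBA} we mean $t\in\mathcal X$ such that $1+\re^{-\epsilon_{vw}}$ has no real zeros and its continuous logarithm, normalized to vanish at $+\infty$, is bounded. The map $u\mapsto t(u)\in\mathcal X$ is holomorphic, since it is locally bounded and pointwise holomorphic.

Formula \eqref{eq:TfromL} determines all Wronskians at every $\theta$. Choose $n\in\mathbb Z$ such that $\theta$ lies in
\[
\mathcal S_n=\{-\pi(n+1)/N\le\Im\theta\le-\pi n/N\}.
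\]
For each $b=0,\dots,N$ there is exactly one pair $(k,l)$ with $l-k=b$ and $k+l\in\{n,n+1\}$. We call these pairs the \emph{chain} of $\mathcal S_n$. Each of them has $\mathcal S_n\subset\Sigma_{kl}$. Passing from $b$ to $b+1$ either raises $l$ or lowers $k$, and correspondingly
\begin{equation}\label{eq:rec}
y_{l+2}=\frac{T_{k,l+1}\,y_{l+1}-T_{l+1,l+1}\,y_k}{T_{kl}}\qquad\text{or}\qquad
y_{k-1}=\frac{T_{k-1,l}\,y_k-T_{k-1,k-1}\,y_{l+1}}{T_{kl}} .
\end{equation}
Both identities are checked by taking Wronskians with $y_k$ and $y_{l+1}$. After $N$ steps, $N+2$ consecutive solutions are expressed in one basis, and \eqref{eq:W} gives the rest. So every $W_{jk}$ is an explicit Laurent polynomial in the $T$'s of the chain and the known functions $T_{kk}=\re^{A_{kk}}$.

\section{Solution of the TBA equations}\label{sec:sol}

We now characterize $t(u)$ in terms of the integral equations alone.

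\subsection{Homogeneous point}

At $u=0$, \eqref{eq:sym} shows that $t_{kl}=t_b$ depends only on $b=l-k$. It is real, because on the centre line of $\Sigma_{kl}$ the exponent $A_{kl}$ is real and \eqref{eq:TQQ} reads $T_{kl}=|Q_+|^2\Re\Lambda_+>0$.

Take any real solution that depends only on $l-k$. Its $L$ is Lipschitz, so \eqref{eq:jump} applies and gives
\[
t_b(\theta+\ri\pi/N)+t_b(\theta-\ri\pi/N)=t_{b-1}+t_{b+1}+L_b .
\]
The Poisson formula for the strip turns this into
\begin{equation}\label{eq:hom}
t_b(\theta)=\frac N{4\pi}\int_{\mathbb R}\frac{\ln\big(\re^{t_{b-1}(\theta')+t_{b+1}(\theta')}+\exp(-m_b\re^{\theta'})\big)}{\cosh\big(N(\theta-\theta')/2\big)}\,\rd\theta',\qquad t_0=t_N=0 .
\end{equation}
This is the $A_{N-1}$ system of \cite{DT}, and the contraction argument of \cite{HR} applies to it. The kernel has integral $1/2$, and the logarithm is $1$-Lipschitz in $t_{b-1}+t_{b+1}$. On bounded real functions with the norm $\max_b\|t_b\|_\infty/\sin(\pi b/N)$, the right side is therefore a contraction with constant $\cos(\pi/N)$. So $t(0)$ is its only fixed point.

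\subsection{Linearized equations}

For $u\ne0$ the masses are in general complex and we need a different argument. The derivative of $\Phi(t,u)=t-KL$ with respect to $t$, at $t(u)$, is
\[
\mathcal L_uf=f+K\big(\eta_{vw}(f_{v-1,w}+f_{v,w-1})\big),\qquad \eta_{vw}=1-\re^{-L_{vw}} .
\]
We shall prove that for every $u\in\mathcal B$ there is $C_u>0$ with
\begin{equation}\label{eq:below}
\|\mathcal L_uf\|\ge C_u\|f\|\qquad(f\in\mathcal X).
\end{equation}
A dot will denote a first-order variation.

\paragraph{The monodromy map.}
The lines spanned by $y_0,\dots,y_{N+1}$ give a point $\mathcal M(c)\in(\mathbb P^1)^{N+2}/PSL_2$. In all cases needed here three of the lines are distinct, since some $T_{k,k+1}\neq0$. The quotient is then locally a manifold of dimension $N-1$. Bakken \cite{Bakken} showed that $\mathcal M$ is locally invertible. We recall why $\rd\mathcal M$ is an isomorphism.

Suppose $\rd\mathcal M(\dot c)=0$. Then a ratio $F$ of two independent solutions can be normalized so that its asymptotic values $F_k$ are finite and have zero variation. We have $y_{k+1}/y_k=C_k(F-F_{k+1})/(F-F_k)$ with $C_k$ independent of $x$. The entire function $\dot F/F'$ therefore equals
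\[
\frac{y_ky_{k+1}}{W_{k,k+1}}\Big(\frac{\dot y_{k+1}}{y_{k+1}}-\frac{\dot y_k}{y_k}-\frac{\dot C_k}{C_k}\Big).
\]
For $2k\delta\le\arg x\le2(k+1)\delta$ the prefactor is $O(|x|^{-N/2})$. By \eqref{eq:Sibuya} and Cauchy's estimates in $c$, the bracket is $O(|x|^{N/2-1})$, because $b_0=1$ and $b_1=0$. Liouville's theorem gives $\dot F=0$. The Schwarzian derivative of $F$ is $-2P$, so $\dot c=0$.

\paragraph{From a zero mode to a variation of the potential.}
Let $\mathcal L_uf=0$, and put $\dot L_{vw}=-\eta_{vw}(f_{v-1,w}+f_{v,w-1})$. Then $f=K\dot L$, so $f$ and $\dot L$ are Lipschitz. Section \ref{sec:lin} extends $f$ to bounded functions $\dot\tau_{kl}$ on $\Sigma_{kl}$ that solve \eqref{eq:jump} with right side $\dot L$. Set $\dot T_{kl}=T_{kl}\dot\tau_{kl}$. Since $\re^{L}(1-\eta)=1$, these variations satisfy the linearization of \eqref{eq:Tsys} on the line $\Im\theta=-\phi_{vw}$.

On $\mathcal S_n$, differentiate the recursion \eqref{eq:rec} using the $\dot T$'s of the chain and $\dot T_{kk}=0$. This defines variations of the vectors $y_k$, and hence variations $\dot W_{jk}(\theta)$ that obey all linearized Pl\"ucker identities. The chain of $\mathcal S_{n-1}$ is obtained from that of $\mathcal S_n$ by replacing each $(v,w)$ with $v+w=n+1$ by $(v-1,w-1)$. On the common edge of the two strips $T_{vw}\ne0$, so the linearized T-system determines $\dot T_{v-1,w-1}$. The two definitions of $\dot W_{jk}$ therefore agree on that edge, and $\dot W_{jk}$ is entire. The symmetry of $\dot\tau$ gives $\dot W_{jk}(\theta-\ri\pi)=\dot W_{j+1,k+1}(\theta)$.

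Applying $(\rd\mathcal M)^{-1}$ at $c=c(\theta+\ri\pi/2,u)$, we obtain an entire function $\dot c(\theta)$. It produces the same variation of all cross-ratios, in particular of the $Y_{vw}$, and it satisfies $\dot c(\theta-\ri\pi)=G\dot c(\theta)$. Write
\[
\dot c=\xi_0(\theta)\,\partial_\theta c+\sum_{j=2}^{N-1}\xi_j(\theta)\,\partial_{u_j}c .
\]
The vector $\xi$ is entire and $\ri\pi$-periodic, so it is a holomorphic function of $\re^{2\theta}\in\mathbb C^*$.

\paragraph{The variation vanishes.}
As $\Re\theta\to-\infty$ in a period strip, $c\to0$, the $T$'s have nonzero limits, and $\dot W$ stays bounded. Since $\rd\mathcal M$ is invertible at $c=0$, $\dot c$ is bounded. Thus $\xi=O(|\re^{2\theta}|^{-N/(N+2)})$, and the singularity at $\re^{2\theta}=0$ is removable.

As $\Re\theta\to+\infty$ in $\mathcal S_n$, vary \eqref{eq:Y} for the $N-1$ pairs with $v+w-1\in\{n,n+1\}$. The functions $\dot\tau$ and the first derivatives of $\tau$ are bounded, so
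\begin{equation}\label{eq:xi}
\Big(\xi_0+\sum_j\xi_j\partial_{u_j}\Big)(\Pi_v-\Pi_w)=O\big(\re^{-\Re\theta}(1+|\xi|)\big).
\end{equation}
The left side is an invertible linear function of $\xi$. Indeed, these pairs form a zigzag path through all $N$ turning points. The corresponding cycles span the first homology of the affine curve $\mathsf y^2=p(z)$. The forms $z^i\rd z/\sqrt p$ with $0\le i\le N-2$ are the standard basis of its first cohomology. Moreover $\partial_{u_j}\sqrt p=z^{N-j}/(2\sqrt p)$, and modulo $\rd(z\sqrt p)$,
\[
\sqrt p\,\rd z\equiv\frac1{N+2}\sum_{j=2}^Nj\,u_j\frac{z^{N-j}\rd z}{\sqrt p}.
\]
Since $u_N=1$, the forms $\sqrt p\,\rd z$ and $\partial_{u_j}\sqrt p\,\rd z$ are a basis as well, which proves invertibility.

Now \eqref{eq:xi} gives $\xi\to0$ as $\re^{2\theta}\to\infty$, and Liouville's theorem gives $\xi=0$. Then $f_{v-1,w}+f_{v,w-1}$, which is the variation of $\ln Y_{vw}$, vanishes. So $\dot L=0$ and $f=0$.

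The same construction applies when $\eta$ is replaced by its limit $\eta(-\infty)$, with $c\equiv0$. In that case $\dot c$ is bounded and entire, hence constant. It satisfies $\dot c=G\dot c$, and $\omega^j\ne1$ for $2\le j\le N$, so $\dot c=0$. Thus the limiting operator has no zero mode in $\mathcal X$ either.

\paragraph{The lower bound.}
Suppose $\|f_n\|=1$ and $\mathcal L_uf_n\to0$. The functions $\tilde f_n=f_n-\mathcal L_uf_n$ are uniformly Lipschitz and satisfy $\|\tilde f_n\|\to1$ and $\mathcal L_u\tilde f_n\to0$. They tend to zero at $+\infty$ uniformly in $n$, because $\eta$ does. Choose points $\theta_n$ at which some component of $\tilde f_n$ has modulus at least $1/2$. These points are bounded above. If they have a bounded subsequence, the Arzel\`a--Ascoli theorem gives a nonzero zero mode of $\mathcal L_u$. Otherwise a subsequence of $\tilde f_n(\cdot+\theta_n)$ converges locally uniformly to a nonzero zero mode of the limiting operator. Both are impossible, which proves \eqref{eq:below}.

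\subsection{Uniqueness and convergent expansion}

The map $\Phi$ is holomorphic near each point $(t(u_0),u_0)$, by \eqref{eq:Rem} and because $|1+\re^{-\epsilon}|$ is bounded away from zero there. If $t$ and $t'$ solve \eqref{eq:TBA} for the same $u$, then $\|\mathcal L_{u_0}(t-t')\|=o(\|t-t'\|)$ as $t,t'\to t(u_0)$ and $u\to u_0$. By \eqref{eq:below}, $t=t'$ in a small neighbourhood. The set on which a continuous family of solutions agrees with $t(u)$ is therefore both open and closed.

Expand $t(u)=\sum_{n\ge0}t^{[n]}(u)$ in homogeneous polynomials of degree $n$ in $u$. The terms of degree $n\ge1$ in $\Phi(t(u),u)=0$ give
\begin{equation}\label{eq:series}
\mathcal L_0\,t^{[n]}=-\Big[\Phi\Big(\sum_{i<n}t^{[i]},u\Big)\Big]_{\text{degree }n}.
\end{equation}
This equation determines $t^{[n]}$, since $\mathcal L_0$ is injective. As $t(u)$ is holomorphic on all of $\mathcal B$, Cauchy's estimate on complex lines through the origin bounds $t^{[n]}$. We have shown the following.

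\begin{theorem}\label{th:unique}
The solution $t(0)$ is the limit of the iteration of \eqref{eq:hom}, started from any bounded real functions. Along any path in $\mathcal B$ from $0$, the only continuous family of solutions of \eqref{eq:TBA} that starts at $t(0)$ is $t(u)$. It equals $\sum_nt^{[n]}(u)$, where $t^{[n]}$, $n\geq1$, is the unique bounded solution of the linear equation \eqref{eq:series}. For each $0<\kappa'<\kappa$,
\[
\|t^{[n]}(u)\|\le C(N,\kappa')\,(|u|/\kappa')^n .
\]
\end{theorem}

\section{Hermitian and PT-symmetric polynomial oscillators}\label{sec:osc}

We return to \eqref{eq:H} and put $\varphi=(a+1)\delta$. The substitution $\ri q=\re^{-\ri\varphi}x$ turns $H_a\psi=E\psi$ into $\psi''=P(x;c)\psi$, with
\[
c_j=\re^{\ri j\varphi}g_j\quad(j<N),\qquad c_N=\re^{-2\ri\varphi}E .
\]
The two boundary rays become $\arg x=0$ and $\arg x=2\varphi$. Hence $D_a(E)=W_{0,a+1}(c)$.

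Let $\lambda=-E$, choose any branch of $\ln\lambda$, and define
\begin{equation}\label{eq:map}
\theta_\lambda=\mu\ln\lambda-\frac{\ri\pi a}N,\qquad u_j(\lambda)=\re^{\ri\pi aj/N}g_j\,\lambda^{-j/N}\quad(2\le j\le N-1).
\end{equation}
Direct substitution shows that $c=c(\theta_\lambda+\ri\pi/2,u(\lambda))$. Define $R$ by
\begin{equation}\label{eq:R}
\sum_{j=2}^{N-1}|g_j|\,R^{-j/N}=\sin\frac\pi{N+2},
\end{equation}
with $R=0$ if $g=0$. For $|E|>R$ we have $|u(\lambda)|\le\kappa(R/|E|)^{2/N}$, so $u(\lambda)\in\mathcal B$. Therefore
\begin{equation}\label{eq:D}
D_a(E)=T_{0a}\big(\theta_\lambda;u(\lambda)\big)
\end{equation}
is given by the TBA solution through \eqref{eq:TfromL} and \eqref{eq:rec}. For $|\arg\lambda|\le2\delta$ no recursion is needed:
\begin{equation}\label{eq:Ddirect}
\ln D_a(-\lambda)=A_{0a}(\theta_\lambda)+(KL)_{0a}(\mu\ln\lambda).
\end{equation}

Fix $0<\alpha<\pi/2$. By \eqref{eq:Shin} we can choose $R_1>R$ so that all eigenvalues lie in
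\[
\Omega=\{|E|<R_1\}\cup\{|\arg E|<\alpha\}.
\]
If the spectrum is real, in particular in the Hermitian case, every $R_1>R$ will do, because \eqref{eq:Ddirect} excludes eigenvalues below $-R$. Let $\mathcal C$ be the positively oriented boundary of $\Omega$. It lies entirely in $|E|>R$.

Hadamard's theorem gives $D_a'/D_a=\sum_n(E-E_n)^{-1}$. Outside $\Omega$ we have $|E-E_n|\ge\mathrm{const}\cdot(|E|+|E_n|)$. By \eqref{eq:Shin}, the sum of the moduli is $O(|E|^{\mu-1})$ there, and so $\ln D_a=O(|E|^\mu)$. We may thus integrate the sum term by term along $\mathcal C$, against $\re^{-\beta E}$ or $(E+\Delta)^{-s}$, and then integrate by parts. This gives our main result.

\begin{theorem}\label{th:main}
Let $N\ge3$, $1\le a\le N-1$ and $g\in\mathbb C^{N-2}$ be arbitrary. For all $|E|>R$, the spectral determinant is given by \eqref{eq:D}, \eqref{eq:TfromL} and \eqref{eq:rec}, in terms of the solution of \eqref{eq:TBA} specified in Theorem \ref{th:unique}. With this $D_a$, and any continuous branch of its logarithm on $\mathcal C$,
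\begin{align}
Z(\beta)&=\frac\beta{2\pi\ri}\int_{\mathcal C}\re^{-\beta E}\ln D_a(E)\,\rd E &&(\beta>0),\label{eq:Z}\\
\zeta(s,\Delta)&=\frac s{2\pi\ri}\int_{\mathcal C}(E+\Delta)^{-s-1}\ln D_a(E)\,\rd E &&(\Re s>\mu,\ \Delta>R_1).
\end{align}
\end{theorem}

Smaller shifts follow from \eqref{eq:Mellin}, including $\Delta=0$ when all $\Re E_n>0$. The determinant inside the disc follows from Cauchy's formula on $|E|=R_1$. The coefficients of the polynomials $t^{[n]}$ depend only on $N$. One solution of the hierarchy \eqref{eq:series} thus serves for all couplings, energies and boundary conditions.

\subsection{High-temperature expansion from the TBA equations}

Define $I^{(a)}_{-1}(u)=\ri\re^{-\ri\pi a/N}(\sigma_0-\sigma_a)$ and the integrals of motion
\begin{equation}\label{eq:IM}
I^{(a)}_r(u)=\frac\ri\pi\sum_{v=1}^a\sum_{w=a+1}^N\re^{-\ri\pi r(v+w-a-1)/N}\int_{\mathbb R}\re^{r\theta}L_{vw}(\theta;u)\,\rd\theta,\qquad r=1,3,\dots
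\end{equation}
By \eqref{eq:Rem}, $L$ decays doubly exponentially at $+\infty$. These functions are therefore holomorphic on $\mathcal B$, and for $|\lambda|>R$
\[
I_r^{(a)}(u(\lambda))=\sum_{j\ge0}I^{(a)}_{r,j}\,\lambda^{-j/N}.
\]
Each $I^{(a)}_{r,j}$ is a polynomial in $g$ that involves finitely many of the $t^{[n]}$. Put
\[
s_n=\frac nN-\mu,\qquad d_n=\sum_{r\mu+j/N=s_n}I^{(a)}_{r,j},
\]
where $r\ge-1$ is odd and the sum is finite.

Let $\nu_U$ be the value of $\nu$ for the polynomial $U$. Since $\nu$ is independent of $c_N$ and has weight $N/2+1$, we have $\ri\re^{\theta_\lambda}\nu(u(\lambda))=\nu(c)=\ri^{a+1}\nu_U$. Then \eqref{eq:A} gives
\[
A_{0a}(\theta_\lambda)=I^{(a)}_{-1}\lambda^\mu+z_*\ln\lambda+\mathrm{const},\qquad z_*=\frac{(-1)^a-1}N\,\ri^{a+1}\nu_U .
\]
In \eqref{eq:K}, insert the identity
\[
\frac1{\sinh x}=2\sum_{r=1,3,\dots,2k-1}\re^{-rx}+\frac{\re^{-2kx}}{\sinh x}.
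\]
The last term contributes $O(\re^{-2k\theta})$, locally uniformly in $u$. So \eqref{eq:Ddirect} gives, as $\lambda\to+\infty$,
\begin{equation}\label{eq:Dasy}
\ln D_a(-\lambda)\sim\mathrm{const}+z_*\ln\lambda+\sum_{n\ge0}d_n\lambda^{-s_n}.
\end{equation}

This expansion extends to $|\arg\lambda|\le\pi-\alpha$. To see this, subtract the constant, the logarithm and the terms with $s_n<k$, and divide by $\lambda^\mu$. The result is $O(\lambda^{-k})$ on the positive axis. It is holomorphic and bounded for large $|\lambda|$ in $|\arg\lambda|\le\alpha'=\pi-\alpha/2$. The Phragm\'en--Lindel\"of theorem in the variable $\ln\lambda$ then bounds it by $O(|\lambda|^{-k(1-|\arg\lambda|/\alpha')})$. Since $k$ is arbitrary, the extension follows.

Now take $R_1=1/\beta$ in \eqref{eq:Z}, with $\beta$ small. By Hankel's formula, a term $\lambda^{-s}$ contributes $-\beta^s/\Gamma(s)$, and $\ln\lambda$ contributes $1$. A remainder $O(|\lambda|^{-k})$ contributes $O(\beta^k)$. Together with \eqref{eq:Mellin}, this gives the following.

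\begin{theorem}\label{th:high}
For every oscillator \eqref{eq:H}, as $\beta\to0^+$,
\begin{equation}\label{eq:high}
Z(\beta)\sim z_*-\sum_{n\ge0}\frac{d_n}{\Gamma(s_n)}\,\beta^{s_n}.
\end{equation}
If all $\Re E_n>0$, then $\zeta(s)=\zeta(s,0)$ is meromorphic, with at most simple poles, located among the points $-s_n$. Moreover
\[
\operatorname*{Res}_{s=-s_n}\zeta(s)=\frac{s_n\sin\pi s_n}\pi\,d_n,\qquad \zeta(0)=z_*,\qquad
\zeta(-s_n)=(-1)^{s_n+1}s_nd_n\ \text{ if }s_n\in\mathbb Z_{>0}.
\]
\end{theorem}

The coefficients for different boundary conditions are related. Put $J_{-1,v}=\ri(\sigma_{v-1}-\sigma_v)$ and, for odd $r\ge1$,
\[
J_{r,v}=\frac\ri\pi\sum_{w=v+1}^{v+N-1}\re^{-\ri r\phi_{vw}}\int_{\mathbb R}\re^{r\theta}L_{vw}\,\rd\theta .
\]
The cancellation used for $h_v$ gives $I_r^{(a)}=\re^{\ri\pi ra/N}\sum_{v=1}^aJ_{r,v}$ and $\sum_{v=1}^NJ_{r,v}=0$. From \eqref{eq:sym} we get $J_{r,v+1}(u)=\rho^{-r}J_{r,v}(u^{(1)})$. Inserting \eqref{eq:map} and summing a geometric progression yields, for the same polynomial $U$,
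\begin{equation}\label{eq:ratio}
I^{(a)}_{r,j}=\frac{\sin(\pi a(r+j)/N)}{\sin(\pi(r+j)/N)}\,I^{(1)}_{r,j}.
\end{equation}
If $N$ divides $r+j$, all the $I^{(a)}_{r,j}$ vanish. For $r=-1$ these sine factors already occur in Shin's eigenvalue asymptotics \cite{Shin}. For $j=0$ and $a=N/2$, \eqref{eq:ratio} is the relation between Hermitian and PT-symmetric coefficients given in \cite{SY}.

\subsection{Quartic potential}

For $V=q^4+gq^2+fq$ on the real line we have $N=4$, $a=2$ and six unknown functions. The radius is fixed by $|g|R^{-1/2}+|f|R^{-3/4}=1/2$. For the symmetric double well, $R=4g^2$. The critical energies $-g^2/4$ and $0$, where turning points collide, lie inside the disc that the contour avoids.

The homogeneous point gives an analytic check of the normalizations. There \eqref{eq:IM} becomes
\[
I_1^{(2)}=\frac{\sqrt2}\pi\sum_{b=1}^3\sin\frac{\pi b}4\int_{\mathbb R}\re^\theta L_b\,\rd\theta .
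\]
The dilogarithm sum rule of the $A_3$ system, whose central charge is $1$, states that $\sum_bm_b\int\re^\theta L_b\,\rd\theta=\pi^2/6$ \cite{KM}. Using $\int_0^1\sqrt{1-x^4}\,\rd x=\sqrt\pi\,\Gamma(1/4)/(6\Gamma(3/4))$, we obtain $I_1^{(2)}=\Gamma(3/4)^2/(4\sqrt\pi)$. The coefficient of $\beta^{3/4}$ in \eqref{eq:high} is then $-\Gamma(3/4)/(4\sqrt\pi)$. This is the Wigner--Kirkwood value quoted in \cite{SY}.

\subsection{PT-symmetric cubic oscillator}

For $V=\ri q^3-\ri gq$ we have $N=3$, $a=1$ and $R=(|g|/\sin(\pi/5))^{3/2}$. Write $\epsilon_v$, $m_v$ and $L_v$ for the quantities with indices $(v+1,v+2)$, where $v\in\mathbb Z_3$. Then \eqref{eq:TBA} reads
\[
\epsilon_v(\theta)=m_v\re^\theta+\int_{\mathbb R}\frac{\rd\theta'}{2\pi}\left[\frac{L_{v-1}(\theta')}{\cosh(\theta-\theta'-\ri\pi/6)}+\frac{L_{v+1}(\theta')}{\cosh(\theta-\theta'+\ri\pi/6)}\right].
\]
Here $T_{kk}=1$, and the recursion gives
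\[
D_1(-\lambda)=\begin{cases}
(1+T_{-1,1})/T_{-1,0}, & 2\pi/5\le\arg\lambda\le4\pi/5,\\
T_{01}, & |\arg\lambda|\le2\pi/5,\\
(1+T_{02})/T_{12}, & -4\pi/5\le\arg\lambda\le-2\pi/5,\\
(1+T_{12}+T_{13})/(T_{12}T_{13}), & -6\pi/5\le\arg\lambda\le-4\pi/5 .
\end{cases}
\]
Each $T$ is evaluated by \eqref{eq:TfromL} at $(\theta_\lambda,u(\lambda))$. These formulas give $Z(\beta)$ for every $g$, whether or not the spectrum is real. The system of \cite{Masoero} keeps $g$ fixed as the rapidity varies, and is proved there for small $g$. Keeping the shape $u$ fixed instead is what removes this restriction.

\section{Conclusion and discussion}

We have extended the integrable-model description of the partition function and the zeta function from homogeneous oscillators to all polynomial oscillators of degree at least three. One TBA system per degree covers all couplings and all pairs of non-adjacent Stokes sectors. The required absence of zeros has been proved, and the physical solution is obtained from a contraction followed by a convergent sequence of linear corrections.

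Some questions remain. Theorem \ref{th:unique} singles out the physical branch but does not exclude other complex solutions away from it. We do not claim that the radius \eqref{eq:R} is optimal. When the spectrum is not real, we have not given an explicit bound on the contour radius $R_1$. Finally, a centrifugal term would add a regular singularity to the monodromy problem, and it would be useful to know whether one system still suffices in that case.

\end{document}
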